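\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\XS}{{\mathcal X}_{{\rm PGL}_m,\bS}}
\newcommand{\rC}{{\rm C}}
\newcommand{\ve}{\varepsilon}

\title{Donaldson--Thomas transformations of moduli spaces of\\
${\rm PGL}_m$-local systems via projectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Let $\bS$ be an admissible decorated surface. Goncharov and Shen proved that the
Donaldson--Thomas transformation of the moduli space $\XS$ is a cluster
transformation, equal to the composition $\rC$ of the boundary rotation, the
longest Weyl group element at every puncture, and duality.

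We give a short proof. We write $\rC$ in closed form, using determinants of sums
of three projectors, and show that these determinants tend to $1$ at the origin
of a cluster chart. Sign-coherence then identifies $\rC$ with the
DT-transformation. The cluster nature of duality comes out as a consequence.
\end{abstract}

\section{Introduction}

\subsection{Summary}

Fix $m\geq 2$. Let $\bS$ be a connected oriented surface of genus $g$ with
$\mu>0$ {\it marked points}. These are punctures or special points on the
boundary, and every boundary circle contains a special point. As in \cite{GS16},
we call $\bS$ {\it admissible} in two cases: when $g+\mu\geq3$ and $\bS$ is not a
closed surface with one puncture, and when $\bS$ is an annulus with two special
points.

A point of $\XS$ is a ${\rm PGL}_m$-local system on $\bS$ with a flat flag
$F=(F_1\subset\dots\subset F_{m-1})$ near each marked point. Generically, each
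marked point has a second flag $F'$, opposite to $F$:
\begin{itemize}
\item At a puncture, $F$ is an ordering of the eigenlines of the monodromy, and
$F'$ is the reverse ordering.
\item At a special point, $F'$ is the flag of the next special point, reached by
walking along the boundary with the surface on the left.
\end{itemize}
The map ${\bf w}_0$ replaces $F$ by $F'$ at all punctures. The rotation ${\bf r}$
does so at all special points; on a disc it moves the flags clockwise. The
involution $\ast$ dualises the local system, and replaces each flag $F$ by the
flag $F^\perp$ of its annihilators. Put
$$
\rC:=\ast\circ{\bf w}_0\circ{\bf r}.
$$
Our goal is a simple proof of the main theorem of Goncharov and Shen \cite{GS16}.

\begin{theorem}\label{main}
For admissible $\bS$, the map $\rC$ is a cluster DT-transformation of $\XS$.
Hence the Kontsevich--Soibelman DT-transformation of $\XS$ is a cluster
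transformation, and equals $\rC$.
\end{theorem}

\paragraph{The projector formula.}
A triangulation of $\bS$ determines a quiver with matrix $\ve_{vw}$, and
coordinates $X_v$ on $\XS$; see Section \ref{coords}. In a triangle with flags
$F,G,H$, the vertices of the quiver are triples $v=(a,b,c)$ with $a+b+c=m$.
Let $P^F_a$ be the projector onto $F_a$ along $F'_{m-a}$. Set
\begin{equation}\label{Phi}
\Phi_v:=\det\bigl(P^F_a+P^G_b+P^H_c\bigr).
\end{equation}

\begin{theorem}\label{formula}
i) One has $\rC^*X_v=X_v^{-1}\prod_w\Phi_w^{\ve_{vw}}$.

ii) Let the coordinates tend to $0$ one after another, those on the edges of the
triangulation first. Then every $\Phi_v$ tends to $1$.
\end{theorem}

Part i) is the multiplicativity of the determinant. Part ii) holds because the
surface falls apart into triangles when the edge coordinates vanish. For example,
if $m=2$ and $\bS$ is a quadrilateral, there is one coordinate $X$, and
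$\Phi=1+X$.

It remains to produce mutations. By Proposition \ref{criterion}, it is enough to
reach the functions $\rC^*X_v$ up to a monomial change with a weak sign
condition. We do this in Sections \ref{weyl} and \ref{dual}. Theorems \ref{main}
and \ref{formula} are proved in Section \ref{final}.

\subsection{Earlier work}

\paragraph{Other proofs.}
In \cite{GS16}, the maps ${\bf w}_0$ and $\ast$ are first identified exactly with
sequences of mutations. Then, after passing to a cover of $\bS$, every basic
lamination is followed through these sequences and through flips. There are seven
cases, depending on which nearby marked points are punctures. In \cite{GS19} the
same authors treat all semisimple groups. The last step is much shorter there.
It rests on the construction, in that paper, of a cluster atlas indexed by
reduced words and equivariant under Weyl groups and outer automorphisms. For
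surfaces without punctures, the existence of a cluster DT-transformation also
follows from the work of Hu and Shende \cite{HS}.

Here Theorem \ref{formula} takes the place of all calculations with laminations.
We need no covers and no reduced words, and we do not have to know in advance
that $\ast$ is cluster. The only results we import are the Fock--Goncharov cluster
structure and the general facts about mutations stated in Section \ref{prelim}.
No result of \cite{GS16} or \cite{GS19} is used.

\paragraph{Borrowed ideas.}
The mutations in Section \ref{weyl}, and the reduction of a reflection to a
projective line, come from \cite{GS16}. For $m=2$ they go back to
\cite{FG1,FST}; for other groups see \cite{IOI}. The recurrence in Section
\ref{dual} is the octahedral relation of \cite{GS16}, written as Dodgson
condensation. In both sections it is the verification that is different. The
factorisation of parallel transport in Lemma \ref{collapse} is taken from
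\cite{FG1}. For $m=2$, Gaiotto, Moore and Neitzke \cite{GMN} computed their
spectrum generator by replacing $F$ with $F'$. Passing to dual bases is the
mechanism of the twist maps \cite{BFZ,MS}, which Weng \cite{W1} related to
DT-transformations. The shape of Theorem \ref{formula}~i) is that of the
separation formula \cite{FZ}. For $m=2$ and for a triangle, the $F$-polynomials
in that formula are described combinatorially in \cite{W2}.

\section{Cluster DT-transformations and cluster coordinates}\label{prelim}

\subsection{How to recognise a cluster DT-transformation}

\paragraph{Mutations.}
A {\it seed} $(\ve,\{X_v\})$ is a quiver without loops and $2$-cycles, together
with rational coordinates indexed by its vertices. Here $\ve_{vw}$ is the number
of arrows $v\to w$ minus the number of arrows $w\to v$. The mutation at $k$ adds
an arrow $v\to w$ for each path $v\to k\to w$, reverses the arrows at $k$, and
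cancels opposite arrows. It inverts $X_k$, multiplies $X_v$ by $1+X_k$ for each
arrow $k\to v$, and divides $X_v$ by $1+X_k^{-1}$ for each arrow $v\to k$.

Suppose that $X_v=\prod_wA_w^{\ve_{vw}}$ for all $v$, where $w$ may also run over
some extra {\it frozen} vertices. Then the same holds after the mutation
\cite{FG2}, once $A_k$ is replaced by
\begin{equation}\label{Amut}
A_k'=A_k^{-1}(1+X_k)\prod_{w\to k}A_w .
\end{equation}

A birational automorphism $\varphi$ is a {\it cluster transformation} if
mutations and a relabelling take $(\ve,\{X_v\})$ to $(\ve,\{\varphi^*X_v\})$.
Since $\varphi^*$ commutes with mutations, such maps form a group, which depends
only on the mutation class of the seed. A cluster transformation is a {\it cluster
DT-transformation} if $\varphi^*X_v$ has order $-\delta_{vw}$ along $X_w=0$. This
is the condition $\varphi^t(l_w^+)=l_w^-$ of \cite{GS16}. By the theorem of Keller
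and Nagao \cite[Theorem 6.5, Section 7.11]{K}, \cite{N}, a cluster
DT-transformation is the Kontsevich--Soibelman DT-transformation. So the second
sentence of Theorem \ref{main} follows from the first.

\begin{theorem}\label{sign}
Let $(\ve',\{X'_v\})$ be obtained from $(\ve,\{X_v\})$ by mutations.

i) {\rm(\cite[Proposition 3.13]{FZ}, \cite[Theorem 1.7]{DWZ})} Each $X'_v$ is a
Laurent monomial $X^{{\bf c}_v}$ times a ratio of polynomials with constant term
$1$. The entries of ${\bf c}_v$ are all $\geq0$ or all $\leq0$.

ii) {\rm(\cite[Proposition 2.10]{BDP})} If ${\bf c}_v\leq0$ for all $v$, then
after a relabelling $\ve'=\ve$ and $X^{{\bf c}_v}=X_v^{-1}$.
\end{theorem}

\paragraph{Leading terms.}
Order the coordinates. We write $f\approx g$ if $f/g$ tends to $1$ when the
coordinates tend to $0$ one after another, in this order. The relation respects
products and quotients. If $f\approx X_{v_1}\cdots X_{v_j}$ with $j\geq1$, then
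$1+f\approx1$.

\begin{proposition}\label{criterion}
Let $\varphi$ be a birational automorphism with $\varphi^*X_v\approx X_v^{-1}$ for
all $v$. Suppose that mutations lead to a seed with coordinates
$$
X'_v=\pm\prod_w(\varphi^*X_w)^{M_{vw}},
$$
where every row of the integer matrix $M$ has a positive entry. Then $\varphi$ is
a cluster DT-transformation.
\end{proposition}

\begin{proof}
Compare leading terms with Theorem \ref{sign}~i). All signs are $+$, and
$-{\bf c}_v$ is the $v$-th row of $M$. So ${\bf c}_v$ has a negative entry, whence
${\bf c}_v\leq0$. By Theorem \ref{sign}~ii), after a relabelling $\ve'=\ve$ and $M$
is the identity. Thus $\varphi^*X_v=X'_v$, and this is $X_v^{-1}$ times a ratio of
polynomials with constant term $1$.
\end{proof}

\subsection{The Fock--Goncharov coordinates}\label{coords}

All our triangulations have their vertices at the marked points, and every
triangle has three different sides. On the universal cover, a point of $\XS$ gives
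a flag in an $m$-dimensional space $V$ at each marked point. Fix a volume form
$\langle\,\cdot\,\rangle$ on $V$. {\it Decorate} each flag $F$ by nonzero vectors
$f_{(a)}\in\bigwedge^aF_a$ for $0<a<m$, and put $f_{(0)}=1$.

Take a triangle with flags $F,G,H$, listed counterclockwise. Its lattice points
$(a,b,c)\in\Z_{\geq0}^3$ with $a+b+c=m$, other than the corners, are vertices of the
quiver. They carry the determinants
$$
\Delta_{a,b,c}=\langle f_{(a)}\wedge g_{(b)}\wedge h_{(c)}\rangle .
$$
Arrows go from $(a,b,c)$ to $(a,b-1,c+1)$, $(a-1,b+1,c)$ and $(a+1,b,c-1)$. Arrows
along the sides are omitted. Gluing the triangles gives the quiver of $\bS$. The
vertices on $\partial\bS$ are frozen. Every other vertex $v$ is an {\it inner
vertex} of a triangle or an {\it edge vertex}, and has the coordinate
\begin{equation}\label{X}
X_v=\prod_w\Delta_w^{\ve_{vw}} .
\end{equation}
This product is computed on the universal cover, in the triangle or quadrilateral
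around $v$. The wedge factors are ordered counterclockwise from a fixed corner of
that polygon. The product does not depend on the decorations. Nor does it depend on
the corner: moving $F$ from the first place to the last amounts to multiplying
$f_{(a)}$ by $(-1)^{a(m-a)}$.

\begin{theorem}[{\cite[Sections 9, 10]{FG1}}]\label{FG}
The $X_v$ are rational coordinates on $\XS$. The seeds of any two triangulations
are related by mutations;\footnote{That self-folded triangles can be avoided in a
sequence of flips is explained in \cite[(6.4)]{LF}.} in particular, ${\bf r}$ is a
cluster transformation. For a triangulated polygon the $\Delta_w$, frozen ones
included, are algebraically independent functions of the decorated flags.
\end{theorem}

A basis $e_1,\dots,e_m$ is {\it adapted} to $(F,G)$ if $e_i\in F_i\cap G_{m+1-i}$.
Let $(F,E,G)$ be the triangle adjacent to $(F,G,H)$. Let $\sum\xi_ie_i$ and
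$\sum\eta_ie_i$ span the lines $E_1$ and $H_1$. On the common edge, \eqref{X} reads
\begin{equation}\label{edge}
X_{a,m-a,0}=-\frac{\xi_a\,\eta_{a+1}}{\xi_{a+1}\,\eta_a}.
\end{equation}

\section{Reflections at a puncture are cluster transformations}\label{weyl}

Fix a puncture $p$ and $0<a<m$. Let $\sigma$ be the involution of $\XS$ which
exchanges the $a$-th and $(a+1)$-st eigenlines at $p$. The map ${\bf w}_0$ is a
product of such reflections.

\begin{theorem}\label{W}
Let $\bS$ be admissible. If $m=2$, assume that $\bS$ is not the sphere with three
punctures. Then $\sigma$ is a cluster transformation.
\end{theorem}

We prove this by finding a seed in which $\sigma$ is a transposition of two
vertices.

\paragraph{The ring around $p$.}
There are marked points other than $p$. Cut $\bS$ along arcs between them into a
$d$-gon whose only interior marked point is $p$. Here $d\geq2$, since the twice
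punctured sphere and the punctured monogon are not admissible. Joining $p$ to the
corners gives a triangulation. In every triangle, let $F$ be the flag at $p$.

The vertices $(a,b,c)$ with our fixed $a$ form an oriented cycle of length
$N=d(m-a)\geq2$. Call it the {\it ring}, and number its vertices by $k\in\Z/N\Z$.
The {\it apexes} of the ring arrow $(a,b+1,c-1)\to(a,b,c)$ are the points
$(a+1,b,c-1)$ and $(a-1,b+1,c)$; we disregard those which are corners or frozen. By
the definition of the quiver:
\begin{itemize}
\item[(R1)] Up to cancelling opposite arrows, the arrows meeting the ring are the
ring arrows $k-1\to k$, and the paths $k\to v\to k-1$ through the apexes $v$ of
each of them. No apex is on the ring.
\end{itemize}

Lift $p$ to the universal cover. The ring lifts to a line with vertices $k\in\Z$.
Take $f_{(i)}=f_1\wedge\dots\wedge f_i$, where the $f_i$ are eigenvectors of the
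monodromy. Then $\sigma$ replaces $f_{(a)}$ by $f_{(a-1)}\wedge f_{a+1}$, and we may
keep the other decorations. Let $z_k$ be the factor by which this multiplies
$\Delta_k$. We have $z_{k+N}=\lambda z_k$, where $\lambda$ is the ratio of the two
eigenvalues. The ratios $z_j/z_k$ are rational functions on $\XS$, and $\sigma$
inverts them.

For $k=(a,b,c)$ with $c\geq1$, the Pl\"ucker relation in the plane
$V/(F_{a-1}+G_b+H_{c-1})$ says that
$$
(z_k-z_{k-1})\,\Delta_{k-1}\Delta_k=\Delta_{a+1,b,c-1}\,\Delta_{a-1,b+1,c}=:Q_k,
$$
where $\Delta_{m,0,0}=\langle f_{(m)}\rangle$. By \eqref{X},
$X_k=\Delta_{k+1}Q_k/(\Delta_{k-1}Q_{k+1})$. Moreover, $\sigma$ changes only the
determinants on the lifts of the ring. Therefore:
\begin{itemize}
\item[(R2)] On the ring, $X_k=\dfrac{z_k-z_{k-1}}{z_{k+1}-z_k}$.
\item[(R3)] Off the ring, $\sigma^*X_v=X_v\prod z_{k-1}/z_k$, the product being over
the ring arrows $k-1\to k$ with apex $v$.
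\end{itemize}

Call a ring vertex {\it good} if its two ring arrows have no common apex. Good
vertices exist. If $a\leq m-2$, take any inner vertex on the ring. If $a=m-1$, each
triangle contains one ring arrow, whose only possible apex is $(m-2,1,1)$. For
$m\geq3$ these are different inner vertices. For $m=2$ they are the sides of the
$d$-gon. A side is glued to at most one other, so some two consecutive sides are
not glued together, unless $d=2$ and $\bS$ is the sphere with three punctures.

\paragraph{Proof of Theorem \ref{W}.}
Mutate at a good vertex $k$. By (R2),
$$
1+X_k=\frac{z_{k+1}-z_{k-1}}{z_{k+1}-z_k},\qquad
1+X_k^{-1}=\frac{z_{k+1}-z_{k-1}}{z_k-z_{k-1}} .
$$
The reflection multiplies these functions by $z_k/z_{k-1}$ and $z_k/z_{k+1}$
respectively. The mutation multiplies the coordinates at the apexes of $k-1\to k$ by
the first function, and divides those at the apexes of $k\to k+1$ by the second. So
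it removes from (R3) the factors of these two arrows. The new coordinate
$X'_k=X_k^{-1}$ satisfies
\begin{equation}\label{newapex}
\sigma^*X_k'=X_k'\,z_{k-1}/z_{k+1}.
\end{equation}

Let $N\geq3$. The mutation creates an arrow $k-1\to k+1$ and a path
$k+1\to k\to k-1$. It cancels the arrows to $k-1$ and from $k+1$ which came from the
apexes of the two old ring arrows. Also
$$
X'_{k-1}=\frac{z_{k-1}-z_{k-2}}{z_{k+1}-z_{k-1}},\qquad
X'_{k+1}=\frac{z_{k+1}-z_{k-1}}{z_{k+2}-z_{k+1}} .
$$
Thus (R1)--(R3) hold for the ring with $k$ removed, and for the sequence $(z_j)$ with
the terms $j\equiv k$ removed. The vertex $k$ is the only apex of the new arrow, and
is an apex of no other. So the ends of the new arrow are good, and we can continue.

Let $N=2$ and $k=1$. No arrows join $0$ and $1$, and $\ve_{v0}=-\ve_{v1}$ by (R1).
After the mutation $\ve'_{v0}=\ve'_{v1}$, and all coordinates off the ring are
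$\sigma$-invariant. Further, $X'_0=X_0$, and $X'_1=\lambda X_0$ by (R2). So
\eqref{newapex} gives $\sigma^*X'_1=X'_0$. Hence the involution $\sigma$ acts as the
transposition of $0$ and $1$, which is a symmetry of the quiver. \qed

\section{The $\ast$-involution up to monomials}\label{dual}

Put $X^\vee_v=X_v\circ\ast$. Decorate the dual flags using
$\bigwedge^{m-a}V\cong\bigwedge^aV^*$, and let $\Delta^\vee_w$ be their determinants.

\begin{theorem}\label{star}
For any triangulation, some sequence of mutations turns every coordinate into
$\pm$ a Laurent monomial in the $X^\vee_w$ having at least one positive exponent.
\end{theorem}

\subsection{Local picture: three flags}\label{three}

Let $e_i$ be the basis adapted to $(F,G)$ with
$g_{(b)}=e_{m-b+1}\wedge\dots\wedge e_m$ and of volume $1$. Let
$h_i=e_i+\sum_{j>i}u_{ij}e_j$ be the basis adapted to $(H,G)$. Denote the dual bases
by $e^i$ and $h^i$. For $s+a+c\leq m$, let $D_s(a,c)$ be the minor of the
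unitriangular matrix $(u_{ij})$ with
$$
\text{rows } s+1,\dots,s+c\qquad\text{and columns } s+a+1,\dots,s+a+c.
$$
Thus $D_s(0,c)=D_s(a,0)=1$. Write $D=D_0$. For $a+b+c=m$ we have
\begin{equation}\label{dets}
\begin{split}
\det(e_1,\dots,e_a;\ h_1,\dots,h_c;\ e_{m-b+1},\dots,e_m)&=D(a,c),\\
\det(h^1,\dots,h^a;\ e^{m-c+1},\dots,e^m;\ h^{m-b+1},\dots,h^m)&=D_a(b,c).
\end{split}
\end{equation}
To see the second line, evaluate the covectors on $h_1,\dots,h_m$. The three groups
in the first line span $F_a$, $H_c$, $G_b$. Those in the second span
$G_{m-a}^\perp$, $F_{m-c}^\perp$, $H_{m-b}^\perp$. Write
$f_{(a)}=\alpha_a\,e_1\wedge\dots\wedge e_a$ and
$h_{(c)}=\gamma_c\,h_1\wedge\dots\wedge h_c$, and put $\alpha_m=\gamma_m=1$. Then
\begin{equation}\label{DeltaD}
\Delta_{a,b,c}=(-1)^{bc}\alpha_a\gamma_c\,D(a,c),\qquad
\Delta^\vee_{c,a,b}=\pm\,\alpha_{m-c}\gamma_{m-b}\,D_a(b,c).
\end{equation}
Abbreviate the vertex $(a,b,c)$ to $(a,c)$. At an inner vertex the signs and the
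$\alpha,\gamma$ cancel in \eqref{X}, so
\begin{equation}\label{rho}
X(a,c)=\frac{\rho(a,c)}{\rho(a-1,c)},\qquad
\rho(a,c):=\frac{D(a,c+1)\,D(a+1,c-1)}{D(a,c)\,D(a+1,c)} .
\end{equation}
For $a,c\geq1$ and $s+a+c<m$, the Desnanot--Jacobi identity (Dodgson condensation)
for the minor $D_s(a,c+1)$ reads
\begin{equation}\label{dodgson}
\begin{split}
&D_s(a,c)\,D_{s+1}(a,c)=D_s(a+1,c)\,D_{s+1}(a-1,c)\,\bigl(1+Y_s(a,c)\bigr),\\
&\text{where}\quad
Y_s(a,c):=\frac{D_s(a,c+1)\,D_{s+1}(a,c-1)}{D_s(a+1,c)\,D_{s+1}(a-1,c)} .
\end{split}
\end{equation}

\begin{lemma}\label{lead}
One has $D_s(a,c)\approx D(s+a,c)/D(s,c)$ and
$Y_s(a,c)\approx X(s+1,c)\cdots X(s+a,c)$.
\end{lemma}

\begin{proof}
The first claim is trivial if $s$, $a$ or $c$ is zero. Use induction on $s$, and then
on $a+c$. Substituting the first claim into the definition of $Y_s(a,c)$ gives
$Y_s(a,c)\approx\rho(s+a,c)/\rho(s,c)$. By \eqref{rho} this is the second claim.
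Hence $1+Y_s(a,c)\approx1$, and \eqref{dodgson} gives the first claim for
$D_{s+1}(a,c)$.
\end{proof}

We mutate in rounds $s=0,\dots,m-3$. Round $s$ mutates once at each inner vertex with
$a+c<m-s$, in order of increasing $a+c$. We carry the variables $A_{(a,c)}=D(a,c)$
along by \eqref{Amut}.

\begin{lemma}\label{rounds}
When $(a,c)$ is about to be mutated in round $s$, its coordinate is $Y_s(a,c)$. The
mutation replaces $D_s(a,c)$ by $D_{s+1}(a,c)$.
\end{lemma}

\begin{proof}
The vertices with $a=0$ or $c=0$ carry the variable $1$, and we delete them. Draw the
rest on the square grid, with $a$ horizontal. Initially, horizontal arrows point
left, vertical arrows point up, and every unit square is of the first of the
following two types:
\begin{itemize}
\item its sides have a source and a sink at opposite corners, and there is one
diagonal, from the sink to the source;
\item its sides form an oriented cycle, and there is no diagonal.
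\end{itemize}
Put $\ell=m-s$. Assume that at the start of round $s$ the vertices with $a+c\leq\ell$
carry $D_s$, and those with $a+c<\ell$ have exactly their initial arrows. No other
arrows matter from now on, so we may pretend that the initial pattern fills the
quadrant.

When the turn of $v$ comes, its left and lower neighbours have been mutated in this
round, and the other two have not. So the horizontal arrows enter $v$ and the
vertical ones leave it. Thus $v$ is a source or a sink of no square, and meets no
diagonal. Its coordinate is therefore $Y_s(v)$, and \eqref{Amut} becomes
\eqref{dodgson}. The mutation switches each square at $v$ from one type to the other.

After the round, the grid arrows within $a+c\leq\ell-1$ have been reversed twice,
and the squares with lower left corner on $a+c=\ell-2$ are cycles. So the assumption
holds for round $s+1$.
\end{proof}

\subsection{Proof of Theorem \ref{star}}

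Perform these mutations in every triangle. Let $X'_v$ be the resulting coordinates.
The formulas for $X'_v$ and $X^\vee_v$ involve only the one or two triangles
containing $v$, and the edge containing $v$, if any. So we may assume that $\bS$ is
a triangle or a quadrilateral.

\paragraph{The $X_v'$ are monomials.}
This time carry along the variables $A_w=\Delta_w$. By \eqref{Amut}, \eqref{DeltaD}
and Lemma \ref{rounds}, the final variable at $(a,c)$ is $\pm D_{m-a-c}(a,c)$ times a
Laurent monomial in the $\alpha,\gamma$ of its triangle. By the second formula
\eqref{DeltaD} with $b=0$ or $c=0$, each $\alpha_i$ and $\gamma_i$ with $0<i<m$ is one
of the $\pm\Delta^\vee_w$. By the same formula, each $D_{m-a-c}(a,c)$ is then $\pm$ a
Laurent monomial in the $\Delta^\vee_w$. Hence so is $X'_v$.

On the other hand, $X'_v$ is a rational function of the $X^\vee_w$, and these are
monomials in the algebraically independent $\Delta^\vee_w$. Clearing the denominator
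and comparing terms, we see that $X'_v$ is $\pm$ a Laurent monomial in the $X^\vee_w$.

\paragraph{A positive exponent at an inner vertex.}
The vertex $v=(a,c)$ is mutated for the last time in round $s=m-1-a-c$. By Lemmas
\ref{lead} and \ref{rounds}, the leading term of its coordinate then contains
$X(s+1,c)$ with exponent $-1$. Later mutations multiply it by powers of the leading
terms of $Y_{s'}(a',c')$ with $s'>s$ or $c'\neq c$. These do not contain $X(s+1,c)$.
So the leading term of $X'_v$ has a negative exponent.

Being a function of three flags, $X'_v$ involves only inner coordinates $X^\vee_w$.
By Lemma \ref{lead}, $D_a(b,c)\approx D(m-c,c)/D(a,c)$. Factors depending on just one
of $a,b,c$ cancel in \eqref{X}, so \eqref{DeltaD} gives
$X^\vee_{c,a,b}\approx\pm X_{a,b,c}^{-1}$. Therefore some $X^\vee_w$ enters $X'_v$ with
a positive exponent.

\paragraph{A positive exponent at an edge vertex.}
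Let $v=(a,m-a,0)$, in the notation of \eqref{edge}. Move the flag $E$ alone by
$e_i\mapsto t_ie_i$. This preserves all inner $X_w$ and $X^\vee_w$, and multiplies
$X_v$ by $t_a/t_{a+1}$. It does the same to $X'_v$, because $X'_v/X_v$ is a function
of the inner coordinates. The basis $e^m,\dots,e^1$ is adapted to
$(F^\perp,G^\perp)$, and is rescaled by $t_m^{-1},\dots,t_1^{-1}$. So
$X^\vee_{m-i,i,0}$ is multiplied by $t_i/t_{i+1}$ for each $i$. Hence
$X^\vee_{m-a,a,0}$ enters $X'_v$ with exponent $1$. \qed

\section{The projector formula and the DT-transformation}\label{final}

\subsection{Part i) of Theorem \ref{formula}}

At each marked point of the universal cover choose a basis $f_i$ adapted to
$(F,F')$, with dual basis $f^i$. Then
$$
P^F_a=f_1\otimes f^1+\dots+f_a\otimes f^a .
$$
The $a$-th subspace of the new flag $(F')^\perp$ is spanned by $f^1,\dots,f^a$.
Decorate the old and the new flag by $f_1\wedge\dots\wedge f_a$ and
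$f^1\wedge\dots\wedge f^a$. For any $m$ vectors $x_i$ and $m$ covectors $y^i$,
\begin{equation}\label{prod}
\det\Bigl(\sum_i x_i\otimes y^i\Bigr)=\det(x_1,\dots,x_m)\,\det(y^1,\dots,y^m).
\end{equation}
So $\Phi_w$ is the product of the old and the new determinant at $w$. By \eqref{X},
$X_v\cdot\rC^*X_v=\prod_w\Phi_w^{\ve_{vw}}$.

The functions $\Phi_w$ descend to $\bS$, since \eqref{Phi} is invariant under
conjugation. Frozen vertices may be dropped from the product. Indeed, if
$w=(a,b,0)$ lies on $\partial\bS$, then $F'=G$. So $P^F_a+P^G_b$ is the identity on
$G_b$ and on $V/G_b$, and $\Phi_w=1$. \qed

\subsection{Part ii) of Theorem \ref{formula}}

Fix generic values of the inner coordinates. They determine the flags $F,G,H$ of a
given triangle up to ${\rm PGL}_m$, and we keep these three flags fixed.

\begin{lemma}\label{collapse}
When the edge coordinates tend to $0$, one has $F'\to G$, $G'\to H$ and $H'\to F$.
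\end{lemma}

\begin{proof}
By symmetry it suffices to treat $F'$. Going clockwise around the corner of $F$, we
meet triangles $(F,G^j,G^{j-1})$, where $G^{-1}=H$ and $G^0=G$. Consider bases up to
a common scalar. Let $B_j$ be the basis adapted to $(F,G^j)$ whose sum spans
$G^{j-1}_1$. Let $t_j$ be a diagonal matrix whose $a$-th entry divided by the
$(a+1)$-st is the coordinate $X_{a,m-a,0}$ of the edge $(F,G^j)$.

By \eqref{edge}, the line $G^{j+1}_1$ is spanned by the alternating sum of the basis
$B_jt_j$. So $B_jt_j$ and $B_{j+1}$ are both determined by the triangle
$(F,G^{j+1},G^j)$, and both generate the flag $F$. Hence $B_{j+1}=B_jt_jn_j$, where
$n_j$ is upper triangular and depends only on the inner coordinates. Therefore
$$
B_k=B_0\,n\,t,\qquad t=t_0\cdots t_{k-1},\qquad
n=\prod_{j=0}^{k-1}(t_0\cdots t_j)\,n_j\,(t_0\cdots t_j)^{-1}.
$$
Conjugation by $t_j$ multiplies every entry above the diagonal by a nonempty product
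of edge coordinates. So $n$ tends to an invertible diagonal matrix.

At a special point, $F'=G^k$ for the last edge of the fan. This flag is generated by
the basis $B_0n$ read backwards, so it tends to $G$.

At a puncture, let $k$ correspond to one full turn. Then $nt$ is the monodromy in the
basis $B_0$. The entries $\tau_i$ of $t$ satisfy $\tau_i/\tau_j\to0$ for $i<j$. The
$j$-th eigenvector $(x_1,\dots,x_j,0,\dots,0)$, with $x_j=1$, is given by
$$
\Bigl(n_{jj}-n_{ii}\frac{\tau_i}{\tau_j}\Bigr)x_i
=\sum_{i<l\leq j}n_{il}\,\frac{\tau_l}{\tau_j}\,x_l,\qquad i<j.
$$
By descending induction on $i$, we get $x_i\to0$ for $i<j$. So the eigenlines tend to
the lines of $B_0$, and again $F'\to G$.
\end{proof}

In this limit the three projectors in \eqref{Phi} become those onto $F_a$, $H_c$,
$G_b$ along $G_{m-a}$, $F_{m-c}$, $H_{m-b}$. Bases of their images, and of the
annihilators of their kernels, are listed in \eqref{dets}. The pairings between
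corresponding groups there have determinants $1$, $D(m-c,c)$ and $1$. Replace each
group of covectors by the basis dual to its group of vectors, and apply \eqref{prod}.
We find that
$$
\Phi_{a,b,c}\longrightarrow\frac{D(a,c)\,D_a(b,c)}{D(a+b,c)} .
$$
By Lemma \ref{lead}, the right hand side is $\approx1$. \qed

\subsection{Proof of Theorem \ref{main}}

Choose a triangulation; if $\bS$ has punctures, one was constructed in Section
\ref{weyl}. Order the coordinates with the edge ones first. By Theorem \ref{formula},
$$
\rC^*X_v\approx X_v^{-1}.
$$

Let $m=2$, and let $\bS$ be the sphere with three punctures. Its quiver has no arrows,
so $\rC^*X_v=X_v^{-1}$ by Theorem \ref{formula}~i). This is the result of mutating once
at each vertex, and we are done.

In all other cases $R={\bf w}_0\circ{\bf r}$ is a cluster transformation, by Theorems
\ref{FG} and \ref{W}. So mutations and a relabelling lead to the seed
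$(\ve,\{R^*X_v\})$. Continue with the mutations of Theorem \ref{star}. Every
coordinate becomes $\pm$ a Laurent monomial in the functions $R^*X^\vee_w=\rC^*X_w$,
with at least one positive exponent. By Proposition \ref{criterion}, $\rC$ is a cluster
DT-transformation. \qed

\paragraph{Remark.}
It follows that $\ast=\rC\circ R^{-1}$ is a cluster transformation of $\XS$ for every
admissible $\bS$. In the exceptional case there is nothing to prove, since $\ast$ is
the identity for $m=2$.

\end{document}
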